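\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\Kk}{\mathfrak{K}}
\newcommand{\Q}{\mathfrak{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Span}{\operatorname{span}}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{propo}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{examp}[theor]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Realizing AF-algebras as graph $C^*$-algebras]{Realizing AF-algebras as graph $\boldsymbol{C^*}$-algebras, one sink at a time}
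\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eilers, Katsura, Ruiz, and Tomforde realized two classes of $C^*$-algebras as graph $C^*$-algebras: the separable unital Type~I $C^*$-algebras with finitely many ideals, and the nonunital AF-algebras with a largest ideal whose quotient is a matrix algebra and is the only unital quotient. We give short proofs of both theorems, based on one elementary construction that absorbs an ideal of compact operators by adding a sink to a graph. The proofs use no $K$-theory, classification theorems, or Bratteli diagrams. They also show that an AF-algebra is a graph $C^*$-algebra whenever all its unital quotients are finite-dimensional. An example shows that it is not enough for these quotients to be Type~I with finitely many ideals, contrary to a conjecture of the same authors.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
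\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Up to Morita equivalence, graph $C^*$-algebras account for all AF-algebras, by a theorem of Drinen \cite{Dri}. Up to isomorphism they do not, and Katsura, Sims, and Tomforde found that unital quotients give an obstruction. They showed that an AF-algebra without nonzero unital quotients is a graph $C^*$-algebra \cite[Theorem~4.7]{KST}, while a unital quotient of an AF graph $C^*$-algebra must be Type~I with finitely many ideals \cite[Proposition~4.21]{KST}. Eilers, Katsura, Ruiz, and Tomforde \cite{EKRT} proposed that there is no other obstruction.

\medskip
\noindent\textbf{Conjecture (\cite{EKRT}):} If all unital quotients of an AF-algebra $\A$ are Type~I and have finitely many ideals, then $\A$ is isomorphic to a graph $C^*$-algebra.
\medskip

Their main results confirm this in two cases. The first realizes every separable unital Type~I $C^*$-algebra with finitely many ideals as a graph $C^*$-algebra \cite[Theorem~3.13]{EKRT}. Its proof obtains a stable isomorphism from the classification and range theorems of \cite{ERS}, and then identifies a corner using ordered $K$-theory and Elliott's theorem \cite{Ell}. The later work of Arklint, Gabe, and Ruiz \cite{AGR} can replace the second step, but it takes the stable isomorphism as a hypothesis. The second result treats nonunital AF-algebras with a largest ideal whose quotient is the only unital quotient \cite[Theorem~5.7]{EKRT}. It is proved by a different method, through a series of normal forms for Bratteli diagrams. Both results enter the solution of the extension problem for simple graph $C^*$-algebras in \cite{EGKRT}.

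In this paper we prove both theorems by finding the generators directly inside the given algebra. In Section~\ref{prelim-sec} we recall that the Cuntz--Krieger summation relation may be ignored during such a construction, because it can be restored at the end. Section~\ref{unital-sec} contains the basic step, Lemma~\ref{l:sink}: if the vertex projections leave room in an ideal of compact operators, that ideal can be absorbed by adding a sink. The unital theorem (Theorem~\ref{t:unital}) follows by induction on the number of ideals. In Sections~\ref{approx-sec} and~\ref{nonunital-sec} we apply the same step to matrix summands, and realize every AF-algebra whose unital quotients are finite-dimensional (Theorem~\ref{t:fd}). This contains the nonunital theorem (Corollary~\ref{c:largest}). The only theorem on graph $C^*$-algebras needed for Theorems~\ref{t:unital} and~\ref{t:fd} is Cuntz--Krieger uniqueness. We close with Example~\ref{e:counter}, which shows that the conjecture fails in general. We know of no earlier source for Theorem~\ref{t:fd} or for this example.

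Several of the ideas have precedents. Lemma~\ref{l:toeplitz} is a construction of Muhly and Tomforde \cite[Theorem~3.7]{MT}. Adding a sink to model an extension by the compact operators goes back to Raeburn, Tomforde, and Williams \cite{RTW} and to Tomforde \cite{Tom}. The subspaces used in Lemma~\ref{l:sink} are the wandering subspaces of the Wold decomposition for graph families (cf.~\cite{JK}). That a nonunital inclusion of finite-dimensional algebras leaves room for new vertices is also the principle behind the Bratteli diagram constructions in \cite{KST,EKRT}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and preliminaries}\label{prelim-sec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Ideals are closed and two-sided, and AF-algebras are separable. A $C^*$-algebra is \emph{Type~I} if the image of each irreducible representation contains the compact operators. This property passes to ideals and quotients, and a simple separable Type~I $C^*$-algebra is isomorphic to the algebra $\K(H)$ of compact operators on a separable, possibly finite-dimensional, Hilbert space $H$.

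Graphs $E=(E^0,E^1,r,s)$ are countable and may be empty. We write $vE^1$ for the set of edges with source $v$. The vertex $v$ is a \emph{sink} if $vE^1=\emptyset$, and is \emph{regular} if $0<|vE^1|<\infty$. A \emph{Toeplitz $E$-family} consists of mutually orthogonal projections $p_v$ ($v\in E^0$) and partial isometries $s_e$ ($e\in E^1$) with mutually orthogonal ranges, such that
\[
s_e^*s_e=p_{r(e)}\qquad\text{and}\qquad s_es_e^*\leq p_{s(e)}.
\]
It is a \emph{Cuntz--Krieger $E$-family} if also $p_v=\sum_{e\in vE^1}s_es_e^*$ for each regular $v$. The universal Cuntz--Krieger $E$-family has nonzero vertex projections and generates $C^*(E)$. We use two standard facts.
\begin{itemize}
\item[(F1)] If $E$ has no cycles, every Cuntz--Krieger $E$-family with all $p_v\neq0$ generates a copy of $C^*(E)$. This is a case of the Cuntz--Krieger uniqueness theorem; see \cite{FLR} or \cite[Corollary~2.12]{DT}.
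\item[(F2)] If $C^*(E)$ is AF, then $E$ has no cycles \cite[Corollary~2.13]{DT}.
\end{itemize}

\begin{defin}
An \emph{acyclic family} $\F$ in a $C^*$-algebra is a graph $E$ with no cycles together with a Toeplitz $E$-family. We write $C^*(\F)$ for the $C^*$-algebra it generates. An \emph{enlargement} of $\F$ is an acyclic family obtained by adding vertices and edges while keeping the given $p_v$ and $s_e$.
\end{defin}

For a path $\alpha=e_1\cdots e_n$ put $s_\alpha=s_{e_1}\cdots s_{e_n}$, and put $s_v=p_v$ for a vertex $v$. The relations show that the elements $s_\alpha s_\beta^*$ span a dense subspace of $C^*(\F)$. In particular, $C^*(\F)$ is finite-dimensional when $E^0$ and $E^1$ are both finite. When $E^0$ is finite, $1_\F:=\sum_v p_v$ is the unit of $C^*(\F)$. The empty family generates the zero algebra, whose unit we take to be $0$.

\begin{lemma}[cf.~Theorem~3.7 of \cite{MT}]\label{l:toeplitz}
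If $\F$ is an acyclic family, then $C^*(\F)$ is isomorphic to a graph $C^*$-algebra.
\end{lemma}

\begin{proof}
Delete the vertices with $p_v=0$ and the edges meeting them, all of which have $s_e=0$. In the remaining graph $E$, set $q_v=\sum_{e\in vE^1}s_es_e^*$ if $v$ is regular and $q_v=p_v$ otherwise. Form a graph $G$ by adding to $E$, for each $v$ with $q_v\neq p_v$, a sink $v'$ and an edge $e'$ from $s(e)$ to $v'$ for every $e$ with $r(e)=v$. Put
\[
q_{v'}=p_v-q_v,\qquad t_e=s_eq_{r(e)},\qquad t_{e'}=s_eq_{r(e)'}.
\]
The $q$'s are nonzero and mutually orthogonal. Each $s_es_e^*$ lies under $q_{s(e)}$, and equals either $t_et_e^*$ or the orthogonal sum $t_et_e^*+t_{e'}t_{e'}^*$. Hence the $q$'s and $t$'s form a Cuntz--Krieger $G$-family, which generates $C^*(\F)$. Since $G$ has no cycles, (F1) applies.
\end{proof}

The necessary condition of Katsura, Sims, and Tomforde has a short proof, which we include for completeness.

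\begin{propo}[Proposition~4.21 of \cite{KST}]\label{p:necessary}
If $C^*(E)$ is AF, then each unital quotient $\Q$ of $C^*(E)$ is Type~I and has finitely many ideals.
\end{propo}

\begin{proof}
Let $p_v,s_e$ denote the images of the generators in $\Q$. The finite sums of the $p_v$ form an approximate unit, so one of them equals $1$, and only finitely many $p_v$ are nonzero. Let $\pi$ be an irreducible representation of $\Q$. By (F2) there is a vertex $v$ with $\pi(p_v)\neq0$ and $\pi(p_{r(e)})=0$ for all $e\in vE^1$. Then $\pi(p_vs_\alpha s_\beta^*p_v)=0$ unless $\alpha=\beta=v$. Thus $\pi(p_v\Q p_v)=\C\pi(p_v)$, so $\pi(p_v)$ has rank one and $\pi(\Q)$ contains the compact operators. Moreover, the state given by a unit vector in the range of $\pi(p_v)$ takes the value $1$ at $s_\alpha s_\beta^*$ if $\alpha=\beta=v$, and $0$ otherwise. So $v$ determines $\pi$ up to unitary equivalence. Therefore $\Q$ has finitely many primitive ideals, and hence finitely many ideals.
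\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Unital Type~I $C^*$-algebras with finitely many ideals}\label{unital-sec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The unital theorem needs two ingredients: a way to absorb an ideal of compact operators into an acyclic family, and a way to lift an acyclic family modulo such an ideal.

In the three lemmas of this section, $\A$ is a unital $C^*$-algebra with an ideal $\Kk$ that we identify with $\K(H)$, where $H\neq0$ is separable. Let $\pi\colon\A\to B(H)$ be the unital representation extending the identity representation of $\Kk$, so that $ak=\pi(a)k$ and $ka=k\pi(a)$ for $a\in\A$ and $k\in\Kk$. We write $\bar a$ for the image of $a$ in $\A/\Kk$, and $\theta_{\eta,\xi}\in\Kk$ for the operator $\zeta\mapsto\langle\zeta,\xi\rangle\eta$. Note that $a\theta_{\eta,\xi}=\theta_{\pi(a)\eta,\xi}$.

\subsection{Adding a sink}

\begin{lemma}\label{l:sink}
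Let $\F$ be an acyclic family in $\A$ with finitely many vertices, and suppose that $1-\pi(1_\F)$ has finite nonzero rank. Then $\F$ has an enlargement $\F'$ with finitely many vertices, whose new elements all lie in $\Kk$, such that $C^*(\F')=C^*(\F)+\Kk$.
\end{lemma}

\begin{proof}
For each vertex $v$ of the graph $E$ of $\F$, define a subspace $H_v$ by
\begin{equation}\label{wold}
\pi(p_v)H=H_v\oplus\bigoplus_{e\in vE^1}\pi(s_e)\pi(p_{r(e)})H.
\end{equation}
Choose an orthonormal basis $\Omega_v$ of each $H_v$, and an orthonormal basis $\xi_0,\dots,\xi_d$ of $(1-\pi(1_\F))H$. Add to $\F$
\begin{itemize}
\item a vertex $w_i$ with projection $\theta_{\xi_i,\xi_i}$, for $0\leq i\leq d$;
\item an edge from $w_i$ to $w_0$ with partial isometry $\theta_{\xi_i,\xi_0}$, for $1\leq i\leq d$;
\item an edge from $v$ to $w_0$ with partial isometry $\theta_{\eta,\xi_0}$, for $v\in E^0$ and $\eta\in\Omega_v$.
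\end{itemize}
The chosen vectors are orthonormal and are orthogonal to the range of every $\pi(s_e)$, and the $\xi_i$ are orthogonal to the range of every $\pi(p_v)$. So the result $\F'$ is a Toeplitz family. It is acyclic because every new edge ends at the sink $w_0$.

It remains to show that $\Kk\subseteq C^*(\F')$. The closed subspace
\[
L=\{\zeta\in H:\theta_{\zeta,\xi_0}\in C^*(\F')\}
\]
contains each $\xi_i$ and each $H_v$, and is invariant under each $\pi(s_e)$. By \eqref{wold}, $L$ contains $\pi(p_v)H$ as soon as it contains $\pi(p_{r(e)})H$ for all $e\in vE^1$. Paths in $E$ have length less than $|E^0|$, so induction on the length of the longest path starting at $v$ gives $\pi(p_v)H\subseteq L$ for all $v$. Hence $L=H$, and $C^*(\F')$ contains every $\theta_{\zeta,\zeta'}=\theta_{\zeta,\xi_0}\theta_{\zeta',\xi_0}^*$.
\end{proof}

\begin{examp}
Let $\A=\M_3+\K(H)\subseteq B(H)$, where $H$ is infinite-dimensional and the unit of $\M_3$ has a two-dimensional kernel. The matrix units $e_{11},e_{22},e_{33},e_{13},e_{23}$ form an acyclic family with vertices $v_1,v_2,v_3$. Here $H_{v_1}=H_{v_2}=0$ and $\dim H_{v_3}=\infty$, so the construction presents $\A$ by the graph
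\[
\xymatrix@R=4pt{
v_1\ar[dr] & & & \\
& v_3\ar@{=>}[r]^{\infty} & w_0 & w_1.\ar[l]\\
v_2\ar[ur] & & &
}
\]
\end{examp}

\subsection{Lifting acyclic families}

The next lemma is classical (cf.~\cite[Chapter~9]{Eff}).

\begin{lemma}\label{l:classical}
\begin{itemize}
\item[(1)] If $p,q\in\A$ are projections, then each partial isometry $x\in\bar q(\A/\Kk)\bar p$ lifts to a partial isometry in $q\A p$.
\item[(2)] If $\D\subseteq\A/\Kk$ is a finite-dimensional $C^*$-subalgebra, then there is a $*$-homomorphism $\sigma\colon\D\to\A$ with $\overline{\sigma(x)}=x$ for all $x\in\D$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Lift $x$ to $a\in q\A p$. Since $(a^*a)^2-a^*a\in\Kk$, the spectrum of $a^*a$ is countable and misses some $c\in(0,1)$. Take $ag(a^*a)$, where $g(\lambda)=0$ for $\lambda<c$ and $g(\lambda)=\lambda^{-1/2}$ for $\lambda>c$.

(2) Let $e^l_{ij}$ be matrix units for $\D$. If a partial isometry $t$ lifts a projection, so does $t^*t$. Applying (1) in the complement of the projections already chosen, we may therefore lift the $e^l_{ii}$ one at a time to mutually orthogonal projections $q_{l,i}$. Lift $e^l_{i1}$ to a partial isometry $t_{l,i}\in q_{l,i}\A q_{l,1}$. For fixed $l$, the projections $q_{l,1}-t_{l,i}^*t_{l,i}$ lie in $\Kk$; let $f_l\in\Kk$ be the projection onto the sum of their ranges. Then $q_{l,1}-f_l$ is a projection under every $t_{l,i}^*t_{l,i}$, so the elements $\sigma(e^l_{ij}):=t_{l,i}(q_{l,1}-f_l)t_{l,j}^*$ are matrix units lifting the $e^l_{ij}$.
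\end{proof}

To lift a whole family, we separate its edges according to whether they have finite or infinite multiplicity, as is done for another purpose in \cite[Section~3]{AGR}.

\begin{lemma}\label{l:lift}
Every acyclic family $\{P_v,S_e\}$ in $\A/\Kk$ with finitely many vertices lifts to an acyclic family $\F=\{p_v,s_e\}$ in $\A$, over the same graph, with $\pi(1_\F)\neq1$.
\end{lemma}

\begin{proof}
Call an edge \emph{thick} if infinitely many edges have the same source and range as it does, and \emph{thin} otherwise. There are finitely many thin edges, so the $P_v$ and the $S_e$ with $e$ thin generate a finite-dimensional $C^*$-algebra $\D$. Choose $\sigma\colon\D\to\A$ as in Lemma~\ref{l:classical}(2).

The compact operators in $\pi(\sigma(\D))$ form an ideal of that algebra, whose unit $z$ has finite rank. Pick $0\neq\xi\in H$, and let $f\in\Kk$ be the projection onto the $\pi(\sigma(\D))$-invariant subspace $zH+\C\xi+\pi(\sigma(\D))\xi$. Then $f$ commutes with $\sigma(\D)$. After replacing $\sigma$ by $(1-f)\sigma$, we have $\pi(\sigma(1_\D))\neq1$, and
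\begin{equation}\label{nocompact}
\text{$\pi(\sigma(\D))$ contains no nonzero compact operator.}
\end{equation}
Put $p_v=\sigma(P_v)$ for all $v$, and $s_e=\sigma(S_e)$ for thin $e$.

Now enumerate the thick edges and lift them one at a time. Let $e$, from $v$ to $w$, be the next one. Put $q=p_v-\sum_gs_gs_g^*$, where $g$ runs over the finitely many edges with source $v$ that have already been lifted. We need a lift $s_e$ of $S_e$ with $s_e^*s_e=p_w$ and $qs_e=s_e$. By Lemma~\ref{l:classical}(1), $S_e$ lifts to a partial isometry $t\in q\A p_w$, and $p_w-t^*t\in\Kk$ is a finite-rank projection. If it is zero, take $s_e=t$.

Otherwise $\pi(p_w)\neq0$, so $\pi(p_w)$ is not compact by \eqref{nocompact}. As $e$ is thick, some edge $e'\neq e$ from $v$ to $w$ has not yet been lifted. If $\bar b=S_{e'}$, then
\[
b^*(q-tt^*)b-p_w\in\Kk,
\]
and so the projection $\pi(q-tt^*)$ has infinite rank. Hence there is a partial isometry $k\in\Kk$ with $k^*k=p_w-t^*t$ and $kk^*\leq q-tt^*$. Take $s_e=t+k$.
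\end{proof}

\subsection{The realization theorem}

\begin{theor}[Theorem~3.13 of \cite{EKRT}]\label{t:unital}
Every separable unital Type~I $C^*$-algebra $\A$ with finitely many ideals is isomorphic to a graph $C^*$-algebra.
\end{theor}

\begin{proof}
By Lemma~\ref{l:toeplitz}, it suffices to generate $\A$ by an acyclic family with finitely many vertices. We use induction on the number of ideals, starting with $\A=0$ and the empty family.

If $\A\neq0$, choose a minimal nonzero ideal $\Kk$. It is simple, separable, and Type~I, so $\Kk\cong\K(H)$ with $H$ separable. By induction, $\A/\Kk$ is generated by an acyclic family with finitely many vertices. Let $\F$ be a lift of this family as in Lemma~\ref{l:lift}. Then $1-1_\F\in\Kk$, so $1-\pi(1_\F)$ has finite nonzero rank. By Lemma~\ref{l:sink}, an enlargement of $\F$ with finitely many vertices generates $C^*(\F)+\Kk=\A$.
\end{proof}

Together with Proposition~\ref{p:necessary}, this settles the unital case.

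\begin{corol}[Corollary~3.14 of \cite{EKRT}]\label{c:unital}
The unital AF-algebras isomorphic to graph $C^*$-algebras are exactly those that are Type~I and have finitely many ideals.
\end{corol}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An approximation lemma for AF-algebras}\label{approx-sec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In a finite-dimensional $C^*$-algebra with unit $u$, Lemma~\ref{l:sink} can absorb each simple summand in which $u-1_\F$ is nonzero. These summands make up the ideal generated by $u-1_\F$. We show here that such ideals suffice to exhaust an AF-algebra whose unital quotients are finite-dimensional.

For a projection $p$ in a $C^*$-algebra $\A$, define the ideal
\[
\I_p=\overline{\Span}\ \A(1-p)\A,
\]
where $1$ is the unit of the unitization. Since $a^*(1-p)a\in\I_p$, we have $(1-p)a\in\I_p$ for all $a\in\A$. Thus the image of $p$ is a unit for $\A/\I_p$. Note that $\I_0=\A$.

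\begin{lemma}\label{l:approx}
Let $\A=\overline{\bigcup_n\A_n}$, where $\A_1\subseteq\A_2\subseteq\cdots$ are finite-dimensional $C^*$-subalgebras, and suppose that every unital quotient of $\A$ is finite-dimensional. Let $\B$ be a $C^*$-subalgebra of some $\A_m$, with unit $p$, such that $\B+\I_p=\A$. Let $X\subseteq\A$ be finite and let $\varepsilon>0$. Then there is a $C^*$-algebra $\D$, with $\B\subseteq\D\subseteq\A_l$ for some $l$, such that the unit $u$ of $\D$ and the ideal $\J$ of $\D$ generated by $u-p$ satisfy
\begin{itemize}
\item[(1)] $\operatorname{dist}(x,\B+\J)<\varepsilon$ for all $x\in X$;
\item[(2)] $(\B+\J)+\I_u=\A$.
\end{itemize}
\end{lemma}

\begin{proof}
The spaces $\Span\A_n(1-p)\A_n$ increase and have dense union in $\I_p$. So there is $n\geq m$ such that every $x\in X$ has distance less than $\varepsilon$ from $\B+\Span\A_n(1-p)\A_n$. Let $u$ be the unit of $\A_n$, and let $\rho\colon\A\to\A/\I_u$ be the quotient map. Since $\rho(\A)$ is finite-dimensional, $\rho(\A_l)=\rho(\A)$ for some $l\geq n$. Put $\D=u\A_lu$.

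We have $\A_n\subseteq\D$, so $\A_n(1-p)\A_n=\A_n(u-p)\A_n\subseteq\J$, which gives (1). Since $\rho(u)=1$, we have $\rho(\D)=\rho(\A)$. Hence $\rho(\J)$ is the ideal of $\rho(\A)$ generated by $1-\rho(p)$, and this ideal is $\rho(\I_p)$. Therefore $\rho(\B+\J)=\rho(\B+\I_p)=\rho(\A)$, which gives (2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nonunital AF-algebras with finite-dimensional unital quotients}\label{nonunital-sec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{theor}\label{t:fd}
If every unital quotient of an AF-algebra $\A$ is finite-dimensional, then $\A$ is isomorphic to a graph $C^*$-algebra.
\end{theor}

\begin{proof}
Write $\A=\overline{\bigcup_n\A_n}$ as in Lemma~\ref{l:approx}, and let $x_1,x_2,\dots$ be dense in $\A$. We construct successive enlargements $\F_0,\F_1,\dots$ with finitely many vertices, such that $C^*(\F_k)$ lies in some $\A_m$ and
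\[
C^*(\F_k)+\I_{1_{\F_k}}=\A,\qquad \operatorname{dist}(x_i,C^*(\F_k))<1/k\quad(1\leq i\leq k).
\]
Let $\F_0$ be empty. Given $\F_{k-1}$, apply Lemma~\ref{l:approx} with $\B=C^*(\F_{k-1})$, $p=1_{\F_{k-1}}$, $X=\{x_1,\dots,x_k\}$, and $\varepsilon=1/k$, to obtain $\D$, $u$, and $\J$. Then $\J=\Kk_1\oplus\dots\oplus\Kk_N$, where the $\Kk_j$ are the simple summands of $\D$ in which $u-p$ is nonzero. Apply Lemma~\ref{l:sink} inside $\D$ to $\Kk_1,\dots,\Kk_N$ in turn. Its hypothesis holds at each step, because the vertex projections added for $\Kk_i$ lie in $\Kk_i$ and so vanish in the other summands. The resulting family $\F_k$ generates $\B+\J$, whose unit is $u$, and Lemma~\ref{l:approx} gives the required properties.

The union of the $\F_k$ is an acyclic family, since each relation and each cycle involves only finitely many vertices and edges. It generates $\A$, and Lemma~\ref{l:toeplitz} completes the proof.
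\end{proof}

We now deduce the nonunital results of \cite{EKRT}. A \emph{largest ideal} is a proper ideal containing every proper ideal.

\begin{corol}[Theorem~5.7 of \cite{EKRT}]\label{c:largest}
Suppose that $\I$ is a largest ideal of a nonunital AF-algebra $\A$, and that $\A/\I$ is the only nonzero unital quotient of $\A$. The following are equivalent:
\begin{itemize}
\item[(1)] $\A\cong C^*(E)$ for some graph $E$;
\item[(2)] $\A/\I$ is Type~I and has finitely many ideals;
\item[(3)] $\A/\I$ is isomorphic to a matrix algebra $\M_k$.
\end{itemize}
\end{corol}

\begin{proof}
Proposition~\ref{p:necessary} gives (1)$\Rightarrow$(2). The quotient $\A/\I$ is simple and unital, so it is a matrix algebra if it is Type~I; this gives (2)$\Rightarrow$(3). Theorem~\ref{t:fd} gives (3)$\Rightarrow$(1).
\end{proof}

\begin{corol}[Theorem~5.9 of \cite{EKRT}]
An AF-algebra $\A$ with exactly one proper nonzero ideal is isomorphic to a graph $C^*$-algebra precisely when all its unital quotients are Type~I.
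\end{corol}

\begin{proof}
The condition is necessary by Proposition~\ref{p:necessary}. Suppose that it holds. If $\A$ is unital, apply Theorem~\ref{t:unital}. If not, any nonzero unital quotient is simple and Type~I, hence a matrix algebra, and Theorem~\ref{t:fd} applies.
\end{proof}

The conjecture from the introduction would be a common generalization of Corollary~\ref{c:unital} and Theorem~\ref{t:fd}. We finish by showing that it is false.

\begin{examp}\label{e:counter}
Let $\Q=\K(\ell^2(\N))+\C1$, and let $P_n$ be the projection onto the first $n$ coordinates. Identify $P_n\Q P_n$ with the upper left $n\times n$ corner of $\M_{n+1}$. For $x\in\Q$ we have $\|P_nx-xP_n\|\to0$ and $\|P_nxP_n\|\to\|x\|$. Hence
\[
\A=\Big\{(a_n)\in\prod_{n\geq1}\M_{n+1}:\ \|a_n-P_nxP_n\|\to0\text{ for some }x\in\Q\Big\}
\]
is a $C^*$-algebra, and $(a_n)\mapsto x$ is a $*$-homomorphism onto $\Q$ with kernel $\bigoplus_n\M_{n+1}$. For each $N$, consider the sequences for which some $x\in P_N\Q P_N+\C1$ satisfies $a_n=P_nxP_n$ for all $n>N$. They form a finite-dimensional $C^*$-subalgebra. These subalgebras increase and have dense union, so $\A$ is AF.

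\emph{Every unital quotient $\A/\I$ is Type~I with finitely many ideals.} Let $a\in\A$ lift the unit, and let $z_n$ be the unit of the summand $\M_{n+1}$. Then $az_n-z_n\in\I\cap\M_{n+1}$. The last diagonal entry of $a_n$ tends to $0$, so this element is nonzero for all $n$ greater than some $N$. Thus $\I$ contains $\bigoplus_{n>N}\M_{n+1}$, and $\A/\I$ is a quotient of $\M_2\oplus\dots\oplus\M_{N+1}\oplus\Q$.

\emph{The algebra $\A$ is not a graph $C^*$-algebra.} Suppose that $\A=C^*(E)$. By (F2), $E$ has no cycles. Each $p_w$ is nonzero in some coordinate $\M_{n+1}$, and the edges with range $w$ give mutually orthogonal projections equivalent to $p_w$. So each vertex receives only finitely many edges. Since $\Q$ is unital, only finitely many $p_w$ have nonzero image in $\Q$, and hence only finitely many $s_e$ do. Thus $\Q$ is generated by an acyclic family with finitely many vertices and edges. This is impossible, because $\Q$ is infinite-dimensional.
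\end{examp}

\end{document}
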